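\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Proc}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\letters}{\mathrm{alph}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
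\newcommand{\bra}[1]{\langle #1|}

\title{Zielonka's Theorem for Probabilistic Automata\\[1ex]
\large Arbitrary Architectures, Termination, and the Cost of Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a probabilistic automaton can be \emph{distributed} over a
network of finite-state processes, with exactly the same acceptance
probabilities, if and only if these probabilities do not depend on the
order of independent actions. Jesi, Pighizzini and Sabadini obtained a
probabilistic Zielonka theorem in 1996 for acyclic dependence graphs. Ours
holds for \emph{every} architecture. For automata whose independent actions
commute, it extends to termination probabilities on infinite traces. On a
fixed architecture, an $n$-state automaton is distributed with
$2^{O(n\log n)}$ states per process. In contrast with the deterministic
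case, no polynomial construction exists: $2^{\Omega(n^{1/12})}$ states may be
necessary, already for two processes and four letters. The same examples
have \emph{quantum} distributed implementations of polynomial dimension.
\end{abstract}

\section{Introduction}

There are two ways of saying that actions of a system are independent. One
is equational: the actions \emph{commute}, although both may modify the whole
state. The other is physical: the state is split among processes, and the
actions involve \emph{disjoint} sets of processes. The physical notion implies
the equational one. For deterministic finite-state systems, Zielonka's
theorem~\cite{Zielonka} gives the converse: every automaton in which
independent letters commute accepts the same language as an
\emph{asynchronous} automaton, in which a letter reads and writes only the
states of its own processes. This is a central result of the theory of
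Mazurkiewicz traces~\cite{Book}, and one of the few general methods for
synthesizing distributed algorithms.

Distributed algorithms are often randomized, so the same question arises
for Rabin's probabilistic automata~\cite{Rabin}. Jesi, Pighizzini and
Sabadini~\cite{JPS} introduced probabilistic asynchronous automata, and showed
that they have the same behaviors as commuting probabilistic automata
\emph{when the dependence graph of the alphabet is acyclic}. To our knowledge,
the general case has remained open since.

In this paper we answer the question positively. We also show that
probability makes a quantitative difference. On a fixed architecture,
deterministic automata can be distributed at polynomial cost~\cite{GGMW},
whereas probabilistic automata cannot.

\paragraph{Contributions.}
Our results are the following.
\begin{itemize}
\item Over any distributed alphabet, every probabilistic automaton with a
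  trace-invariant behavior is equivalent to a probabilistic asynchronous
  automaton with $2^{O(n\log n)}$ local states (Th.~\ref{th:main} and
  Cor.~\ref{cor:zielonka}). The transition matrices need not commute.
\item For commuting automata, the probability of termination on an
  infinite trace is computed by a probabilistic asynchronous Muller
  automaton (Th.~\ref{th:infinite}).
\item Some commuting automata over a fixed alphabet require
  $2^{\Omega(n^{1/12})}$ local states, even if a suitable inverse-polynomial
  error is tolerated (Th.~\ref{th:lower}). Polynomial dimension suffices
  for these automata when the processes are quantum
  (Prop.~\ref{prop:quantum}).
\end{itemize}

\subsection{Commutation on Average}\label{sec:average}

A stochastic matrix is an average of deterministic maps~\cite{Paz}. One is
therefore tempted to draw a random map for each action, and to apply
Zielonka's theorem to the resulting deterministic automaton. This fails,
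because the maps commute only on average.

\begin{example}\label{ex:maps}
Let $a$ and $b$ be independent letters, each of which resets a bit to $1$
with probability $2/3$ and to $0$ otherwise. Their matrices are equal, hence
commute. Any distribution of maps on $\{0,1\}$ which realizes this matrix
gives probability at least $1/3$ to the constant map $1$, and probability
$1/3$ to the maps which send $1$ to $0$. The former does not commute with
the latter. Whatever distributions we choose, the maps drawn for $a$ and
for $b$ fail to commute with positive probability.
\end{example}

Another option is to regard probabilities as weights, and to use Kuske's
weighted version of Zielonka's theorem~\cite{Kuske}. However, a weighted
automaton may guess what other processes do, discard the wrong guesses, and
compensate with weights larger than one. A probabilistic automaton may not.
Our lower bound shows that this difference matters (Remark~\ref{rem:scale}).

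\subsection{Overview of the Proofs}

The way around Example~\ref{ex:maps} is short. We keep the random maps, but
compose them in a \emph{canonical order}, which depends on the trace and
\emph{not on the maps that were drawn}. The first property makes the result a
function of the trace, to which the deterministic theorem applies. The
second ensures that the result has the correct distribution.

For an infinite trace with several independent infinite parts, we run the
parts one after the other. A submartingale argument shows that we may pass
from one part to the next through any state visited infinitely often.

For the lower bound, two processes hold sign vectors, and the acceptance
probability measures their correlation along a matching of coordinates.
The matching is determined jointly. A global automaton can follow one random
matched pair, but neither process alone knows which pair to follow.

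\subsection{Related Work}

The closest results are those of~\cite{JPS} and~\cite{Kuske}, discussed above.
A recent categorical treatment of asynchronous automata is given
in~\cite{ES}. Probability measures \emph{on} traces, surveyed in~\cite{Abbes},
are a different subject: here the trace is an input.

Our canonical order is the lexicographic normal form of Anisimov and
Knuth~\cite{AK}. That regular properties of this normal form are recognizable
properties of traces goes back to Ochma\'nski~\cite{Och}. We give a direct
construction because we need to control its size. The lower bound is an
argument about simultaneous messages; see~\cite{BJKS} for earlier comparisons
of that model with one-way communication. We use the Level-1
inequality~\cite{OD}, following the Fourier-analytic method of~\cite{GKKRW}.
The quantum implementation is a variant of quantum
fingerprinting~\cite{BCWW}.

\section{Traces and Probabilistic Automata}

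\subsection{Traces and Normal Forms}

A \emph{distributed alphabet} consists of finite sets $\Sigma$ of letters and
$\Proc$ of processes, with a nonempty set $\loc(a)\subseteq\Proc$ for each
letter $a$. Letters $a,b$ are \emph{independent} if
$\loc(a)\cap\loc(b)=\emptyset$, and \emph{dependent} otherwise. We write $\sim$
for the least congruence on $\Sigma^*$ such that $ab\sim ba$ for all
independent $a,b$. Its classes are the \emph{traces}.

Fix a total order on $\Sigma$. The \emph{normal form} $\nf(w)$ is the
lexicographically least word equivalent to $w$, and $w$ is \emph{normal} if
$w=\nf(w)$. Call a word $buc$, where $b,c\in\Sigma$, \emph{forbidden} if $c<b$
and $c$ is independent of every letter of $bu$.

\begin{fact}[Anisimov and Knuth~\cite{AK}]\label{fact:AK}
A word is normal if and only if it has no forbidden factor.
\end{fact}

\subsection{Sequential and Asynchronous Automata}

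A \emph{probabilistic automaton} (PA) $\A=(Q,\pi,(M_a)_{a\in\Sigma},F)$ has a
finite set of states $Q$, an initial distribution $\pi$, row-stochastic
matrices $M_a$, and a set $F$ of final states. Let $\eta$ be the indicator
column vector of $F$, and put $M_{a_1\cdots a_l}=M_{a_1}\cdots M_{a_l}$. The
\emph{behavior} of $\A$ is the function $f_\A(w)=\pi M_w\eta$. We call $\A$
\emph{commuting} if $M_aM_b=M_bM_a$ for all independent $a,b$. A function on
$\Sigma^*$ is \emph{trace-invariant} if it is constant on each trace.

\begin{definition}[Asynchronous Automata]
A \emph{probabilistic asynchronous automaton} (PAA) is a PA whose state set
is a product $\prod_{p\in\Proc}S_p$, and in which each letter $a$ acts by a
stochastic matrix on $\prod_{p\in\loc(a)}S_p$, and as the identity on the
other factors. Its \emph{size} is $\max_p|S_p|$. It is \emph{deterministic} if
all initial and transition probabilities are $0$ or $1$.
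\end{definition}

As in Zielonka's model, the final states are global. Every PAA is
commuting, and every commuting PA has a trace-invariant behavior.

\begin{fact}[Zielonka~\cite{Zielonka}; size bound from~\cite{GGMW}]\label{fact:Z}
Consider a deterministic automaton with $K$ states whose transition function
satisfies $\delta(q,ab)=\delta(q,ba)$ for all states $q$ and independent
letters $a,b$. Its language is accepted by a deterministic asynchronous
automaton of size at most $cK^c$, where $c$ depends only on $|\Proc|$.
\end{fact}

\subsection{Decorated Words}\label{sec:decorated}

Fix a PA $\A$ with $n$ states. The \emph{decorated alphabet} is
$\Gamma=\Sigma\times Q^Q$, with $\loc(a,g)=\loc(a)$. A word
$\gamma=(a_1,g_1)\cdots(a_l,g_l)$ is a \emph{decoration} of $a_1\cdots a_l$. Its
\emph{value} and its \emph{weight} are
\[
 \ev(\gamma)=g_l\circ\dots\circ g_1,\qquad
 \mu(\gamma)=\prod_{i=1}^l\mu_{a_i}(g_i),
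 \qquad\text{where }\ \mu_a(g)=\prod_{q\in Q}M_a(q,g(q)).
\]
Each $\mu_a$ is a probability distribution on $Q^Q$, under which $g(q)$ has
distribution $M_a(q,\cdot)$. By induction on $w$,
\begin{equation}\label{eq:maps}
 M_w(q,q')=\sum\{\mu(\gamma):\gamma\text{ decorates }w,\ \ev(\gamma)(q)=q'\}.
\end{equation}

If $w\sim w'$, we \emph{transport} a decoration from $w$ to $w'$ by giving the
$k$-th occurrence of each letter in $w'$ the map carried by its $k$-th
occurrence in $w$. Transport is a weight-preserving bijection. Two
occurrences of the same letter are never exchanged, so decorated words are
equivalent exactly when one is a transport of the other. For a decoration
$\gamma$ of $w$, we \emph{define} $\nf(\gamma)$ as its transport to $\nf(w)$.
Thus $\nf(\gamma)$ depends only on the trace of $\gamma$, and the maps play no
role in the choice of the order.

\section{Evaluating Normal Forms with Finite Memory}

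In this section we compute $\ev(\nf(\gamma))$ while reading $\gamma$ from left
to right. A new letter may have to be inserted far back in the normal form.
We show that only boundedly many positions remain available for insertion.

\subsection{Live Cuts}

A \emph{cut} of a word $w$ is a factorization $w=xz$. If $z$ is nonempty, the
\emph{signature} of the cut is $(\letters(z),\first(z))$, that is, the set of
letters of $z$ and its first letter. A cut with signature $(B,b)$ is
\emph{dominated} by any cut strictly to its left with a signature $(B,b')$
such that $b'\ge b$. A cut is \emph{live} if it has a nonempty suffix and is
not dominated.

Domination is transitive, so every dominated cut is dominated by a live
one. The sets $\letters(z)$ form a chain, and live cuts have distinct
signatures. Hence a word has at most $|\Sigma|^2$ live cuts.

The \emph{insertion cut} of a letter $a$ in $w$ is the leftmost cut $w=xz$ such
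that either $z$ is empty, or $\first(z)>a$ and all letters of $z$ are
independent of $a$.

\begin{lemma}[Insertion]\label{lem:insertion}
Let $w$ be normal, and let $w=xz$ be the insertion cut of $a$. Then:
\begin{enumerate}
\item $\nf(wa)=xaz$;
\item if $z$ is nonempty, the insertion cut is live in $w$;
\item every live cut of $xaz$ is adjacent to the inserted letter, or comes
  from a live cut of $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y$ be the longest suffix of $x$ whose letters are independent of $a$.
Since the insertion cut is leftmost, all letters of $y$ are smaller than $a$.

(1) Clearly $wa\sim xaz$. Suppose that $xaz$ has a forbidden factor $buc$. If
the inserted letter is not an endpoint of this factor, deleting it leaves a
forbidden factor of $w$. If it is the last letter, then $bu$ is a suffix of
$y$, so $b<a=c$, a contradiction. If it is the first letter, then $uc$ is a
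prefix of $z$ and $c<a<\first(z)$. In this case $u$ is nonempty, and $uc$ is a
forbidden factor of $w$. All cases are impossible, so $xaz$ is normal by
Fact~\ref{fact:AK}.

(2) A dominating cut would also satisfy the condition defining the
insertion cut, and would lie further left.

(3) Let $C$ be a cut of $w$ other than the insertion cut, and suppose that
$C'$ dominates $C$. We show that $C$ is still dominated in $xaz$.

If $C$ is left of the insertion cut, the suffixes of $C$ and $C'$ both gain
the letter $a$ and keep their first letters. If $C$ is right of the insertion
cut and $C'$ is not left of it, both suffixes are unchanged. In either case
$C'$ still dominates $C$.

In the remaining case, the insertion cut lies strictly between $C'$ and $C$.
The suffixes of $C'$ and $C$ have the same set of letters, which is therefore
$\letters(z)$. Hence the suffix of $C'$ begins inside $y$, and its first letter
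is smaller than $a<\first(z)$. It follows that the cut $(xa)z$ dominates $C$.
\end{proof}

\subsection{Summaries}

\begin{proposition}[Evaluation]\label{prop:eval}
For each $q\in Q$, the language
$L_q=\{\gamma\in\Gamma^*:\ev(\nf(\gamma))(q)\in F\}$ is accepted by a
deterministic automaton which satisfies the hypothesis of Fact~\ref{fact:Z}
and has at most $(1+2^{|\Sigma|}|\Sigma|\,n^n)^{|\Sigma|^2}$ states.
\end{proposition}
\begin{proof}
Let $\gamma$ decorate $w$. Split $\nf(\gamma)$ into nonempty blocks, one
starting at each live cut of $\nf(w)$. This is possible because the leftmost
cut of a nonempty word is live. The \emph{summary} of $\gamma$ lists, for each
block, the signature of its starting cut and the value of the block. The
number of summaries is at most the stated bound. Composing the listed
values gives $\ev(\nf(\gamma))$.

The summary of $\gamma\,(a,g)$ is obtained from that of $\gamma$ as follows.
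By Lemma~\ref{lem:insertion}(2), the listed signatures locate the insertion
cut $xz$, which is the start of a block or the end of the word. Insert there
an entry with signature $(\letters(z)\cup\{a\},a)$ and value $g$, and add $a$
to the letter sets of all earlier entries. By Lemma~\ref{lem:insertion}(1)
and~(3), the new list describes a splitting of $\nf(\gamma\,(a,g))$ which
includes all live cuts. A listed cut is therefore dominated if and only if
it is dominated by another listed cut. Merge each block starting at a
dominated cut with its predecessor, composing their values.

The summaries of words thus form a deterministic automaton accepting $L_q$.
Equivalent words have the same summary, so independent letters commute in
this automaton.
\end{proof}

\section{Distributing Probabilistic Automata}

We first state a result which needs no hypothesis on the automaton.

\begin{theorem}[Distribution]\label{th:main}
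Fix a distributed alphabet. For every PA $\A$ with $n\ge2$ states, there is
a PAA $\B$ of size $2^{O(n\log n)}$ such that
\[
 f_\B(w)=f_\A(\nf(w))\qquad\text{for all }w\in\Sigma^*.
\]
If $\A$ has rational probabilities, or a single initial state, then so does
$\B$.
\end{theorem}
\begin{proof}
By Prop.~\ref{prop:eval} and Fact~\ref{fact:Z}, each $L_q$ is accepted by a
deterministic asynchronous automaton $\Z_q$ over $\Gamma$, of size
$2^{O(n\log n)}$.

A local state of $\B$ is a pair $(q,s)$, where $s$ is a local state of $\Z_q$
for the same process. With probability $\pi(q)$, all processes start with
tag $q$, in the initial state of $\Z_q$. On a letter $a$, the processes in
$\loc(a)$ draw one map $g$ from $\mu_a$, and perform the transition of $\Z_q$
on $(a,g)$. This is a stochastic transition on their own states. (If their
tags differ, which never happens in a run, they do nothing.) The final
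states are those of the automata $\Z_q$, with the corresponding tags.

On input $w$, the automaton draws the decoration $\gamma$ with probability
$\mu(\gamma)$. Therefore
\[
 f_\B(w)=\sum_{q\in Q}\pi(q)
 \sum\{\mu(\gamma):\gamma\text{ decorates }w,\ \ev(\nf(\gamma))(q)\in F\}.
\]
The map $\gamma\mapsto\nf(\gamma)$ is a weight-preserving bijection from the
decorations of $w$ to those of $\nf(w)$. By~\eqref{eq:maps}, the sum equals
$\pi M_{\nf(w)}\eta$. The last assertion is clear from the construction.
\end{proof}

\begin{corollary}[Probabilistic Zielonka Theorem]\label{cor:zielonka}
Over any distributed alphabet, the following are equivalent for a function
$f:\Sigma^*\to[0,1]$:
\begin{enumerate}
\item $f$ is the behavior of a PAA;
\item $f$ is the behavior of a commuting PA;
\item $f$ is trace-invariant and is the behavior of a PA.
\end{enumerate}
\end{corollary}
\begin{proof}
We have already observed (1)$\Rightarrow$(2)$\Rightarrow$(3). Under (3) we
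have $f\circ\nf=f$, so Th.~\ref{th:main} gives (1).
\end{proof}

For cut-point languages, the behavior itself need not be invariant.

\begin{corollary}[Stochastic Languages]
If $L=\{w:f_\A(w)>\lambda\}$ is closed under $\sim$, then
$L=\{w:f_\B(w)>\lambda\}$ for some PAA $\B$.
\end{corollary}
\begin{proof}
Apply Th.~\ref{th:main}, noting that $w\in L$ if and only if $\nf(w)\in L$.
\end{proof}

\section{Termination on Infinite Traces}

Throughout this section, $\A$ is commuting and $F$ is \emph{absorbing}: no
transition of positive probability leaves $F$. Then $M_a\eta\ge\eta$,
coordinatewise, for every letter $a$. Write $w[l]$ for the prefix of length
$l$ of $w\in\Sigma^\omega$. The \emph{termination probability} of $w$ is the
monotone limit
\[
 T_\A(w)=\lim_{l\to\infty}f_\A(w[l]).
\]

\subsection{Infinite Traces and Muller Acceptance}

The \emph{trace} of $w\in\Sigma^\omega$ is a labeled partial order. Its elements,
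called \emph{events}, are the positions of $w$. The order is generated by the
pairs of positions $i<j$ which carry dependent letters.

A \emph{Muller PAA} has a table of tuples $(T_p)_{p\in\Proc}$, with
$T_p\subseteq S_p$, in place of final states. A run is an infinite sequence
of global states. It is accepting if the sets of local states occurring
infinitely often form a tuple of the table.

\begin{fact}[Ebinger and Muscholl~\cite{EM}; Diekert and Muscholl~\cite{DM}]
\label{fact:MSO}
For every monadic second-order (MSO) sentence about labeled partial orders,
there is a deterministic asynchronous Muller automaton which accepts exactly
the infinite words whose traces satisfy the sentence.\footnote{The automata
of~\cite{DM} are cellular, with one cell per letter. To obtain the present
model, let process $p$ store the cells of all letters $a$ with $p\in\loc(a)$.}
\end{fact}

\subsection{Running Infinite Components in Sequence}

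Fix $w\in\Sigma^\omega$. Let $A$ be the set of letters occurring infinitely
often, and let $A_1,\dots,A_k$ be the connected components of the dependence
relation on $A$, ordered by their least letters. Let $E_0$ be the downward
closure of the set of events labeled outside $A$. This set is finite. For
$j\ge1$, let $E_j$ consist of the events outside $E_0$ labeled in $A_j$. All
predecessors of an event of $E_j$ lie in $E_0\cup E_j$.

The \emph{clock} of an event $e$ is the vector which counts, for each process
$p$, the events $e'\le e$ involving $p$. Fix an order on $\Proc$, and write
$e\prec e'$ if the clock of $e$ is lexicographically smaller than that of
$e'$. The events involving a given process form a chain. Hence $e\le e'$ if
and only if the clock of $e$ is coordinatewise at most that of $e'$, and so
$\prec$ is a total order extending the trace order. It is first-order
definable: the $p$-coordinate of $e$ is smaller than that of $e'$ exactly
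when some event involving $p$ is below $e'$ but not below $e$.

For $j\ge1$, the set $A_j$ is connected and each of its letters occurs
infinitely often. Every event of $E_j$ is therefore below all but finitely
many events of $E_j$, and $(E_j,\prec)$ has order type $\omega$. For
$0\le j\le k$, let $u_j$ be the word obtained by reading $E_j$ in the order
$\prec$.

\begin{definition}[Staged Run]
Fix a total order on $Q$. Run $\A$ on $u_0$ from a state drawn from $\pi$,
and let $r_0$ be the last state. For $j=1,\dots,k$, run $\A$ on $u_j$ from
$r_{j-1}$, and let $r_j$ be the least state visited infinitely often.
\end{definition}

\begin{lemma}[Staging Preserves Termination]\label{lem:staged}
$\Pr[r_k\in F]=T_\A(w)$.
\end{lemma}
\begin{proof}
Define vectors in $[0,1]^Q$ by
\[
 h_k=\eta,\qquad h_{j-1}=\lim_{l\to\infty}M_{u_j[l]}\,h_j .
\]
We show by downward induction that they are well defined and satisfy
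\begin{equation}\label{eq:sub}
 M_ah_j\ge h_j\qquad\text{for all }a\in A_1\cup\dots\cup A_j .
\end{equation}
For $j=k$, this holds because $F$ is absorbing. If it holds for $j$, then the
sequence defining $h_{j-1}$ is monotone and bounded. Moreover, a letter
$a\in A_1\cup\dots\cup A_{j-1}$ is independent of all letters of $u_j$, so
\[
 M_ah_{j-1}=\lim_l M_{u_j[l]}M_ah_j\ \ge\ h_{j-1}.
\]

By commutation, all linearizations of a finite downward closed set of
events have the same value under $f_\A$. This value is monotone in the set.
Every such set is contained in a prefix of $w$, and also in a downward
closed set linearized by $u_0\,u_1[l_1]\cdots u_k[l_k]$. Consequently,
\[
 T_\A(w)=\sup_{l_1,\dots,l_k}\pi M_{u_0}M_{u_1[l_1]}\cdots M_{u_k[l_k]}\eta
 =\pi M_{u_0}h_0=\E[h_0(r_0)].
\]

Now condition on $r_{j-1}$, and let $(X_l)_{l\ge0}$ be the run on $u_j$.
By~\eqref{eq:sub}, $h_j(X_l)$ is a bounded submartingale, so it converges
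almost surely. Since $r_j$ is visited infinitely often, the limit is
$h_j(r_j)$. Bounded convergence gives
\[
 \E[h_j(r_j)\mid r_{j-1}]=\lim_l\,(M_{u_j[l]}h_j)(r_{j-1})=h_{j-1}(r_{j-1}).
\]
Thus $\Pr[r_k\in F]=\E[h_k(r_k)]=\E[h_0(r_0)]=T_\A(w)$.
\end{proof}

\begin{theorem}[Distribution of Termination]\label{th:infinite}
Over any distributed alphabet, let $\A$ be a commuting PA with an absorbing
final set. There is a Muller PAA which accepts each $w\in\Sigma^\omega$ with
probability $T_\A(w)$.
\end{theorem}
\begin{proof}
A starting state $q$ and a decoration of $w$ determine a staged run, in which
each event applies its map. We claim that the condition $r_k\in F$ is an MSO
property of the decorated trace.

A letter belongs to $A$ exactly when it occurs and has no last occurrence.
We may therefore distinguish the finitely many possible sets $A$. For each
of them, the sets $E_j$ and the order $\prec$ are first-order definable. Take a
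disjunction over all $r_0,\dots,r_k\in Q$ with $r_k\in F$, put $r_{-1}=q$, and
assert that there is a coloring of the events by $Q$ such that:
\begin{itemize}
\item the color of an event of $E_j$ is the image, under its map, of the color
  of its immediate $\prec$-predecessor in $E_j$, or of $r_{j-1}$ if there is
  none;
\item $r_0$ is the color of the $\prec$-last event of $E_0$, or $q$ if $E_0$ is
  empty;
\item for $j\ge1$, the state $r_j$ is the least color occurring cofinally in
  $(E_j,\prec)$.
\end{itemize}
This proves the claim.

Fact~\ref{fact:MSO} gives a deterministic asynchronous Muller automaton over
$\Gamma$ for each $q$. Combine these automata and draw the decorations as in
the proof of Th.~\ref{th:main}. The maps are independent, and neither the sets
$E_j$ nor the order $\prec$ depend on them. They therefore generate a staged
run with the distribution defined above. We conclude by
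Lemma~\ref{lem:staged}.
\end{proof}

\section{The Cost of Distribution}

We now fix two processes and the alphabet $\{a_1,b_1,a_2,b_2\}$, with
$\loc(a_p)=\loc(b_p)=\{p\}$. The processes never synchronize.

\subsection{A Family of Commuting Automata}

Let $d=2^r$ with $r\ge1$, and let $V=\F_2^r$. For $z=(x,y)\in V\times V$, the
real Pauli matrix $P_z$ acts on the standard basis of $\R^V$ by
\[
 P_ze_k=(-1)^{y\cdot k}e_{k+x}.
\]
It is a signed permutation matrix. Direct computation gives
\begin{equation}\label{eq:pauli}
 \operatorname{tr}(P_z^{\top}P_{z'})=d\,\delta_{z,z'},\qquad
 P_zP_{z'}P_z^{\top}=(-1)^{[z,z']}P_{z'},
\end{equation}
where $[(x,y),(x',y')]=x\cdot y'+x'\cdot y$ is a nondegenerate bilinear form.
Identify $V\times V$, as a vector space over $\F_2$, with the field $\F$ of
$d^2$ elements. For $i,j\in\F$, the subscript in $P_{ij}$ denotes the
\emph{product} in $\F$.

\paragraph{The behavior.}
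Fix cyclic orders on $\F$ and on $V$. The letters of process $p$ are read as
instructions. The process starts \emph{open}, with an index $i_p=0\in\F$.
While it is open, $a_p$ advances the index, and $b_p$ \emph{closes} the
process. Closing freezes the index, and initializes a pointer
$\kappa_p=0\in V$ and a vector $g^p=(1,\dots,1)\in\{\pm1\}^V$. From then on,
$a_p$ advances the pointer, and $b_p$ negates the coordinate $\kappa_p$ of
$g^p$. Put
\begin{equation}\label{eq:fd}
 f_d(w)=\frac12+\frac{\ip{g^1}{P_{i_1i_2}\,g^2}}{4d}
\end{equation}
if both processes are closed after $w$, and $f_d(w)=0$ otherwise. Every pair
$(i_p,g^p)$ is produced by some word over $\{a_p,b_p\}$.

\begin{lemma}\label{lem:small}
The function $f_d$ is the behavior of a commuting PA with at most $5d^6$
states.
\end{lemma}
\begin{proof}
The automaton stores the status, index and pointer of each process. Instead
of the vectors, it stores one \emph{watched coordinate} $k_p\in V$ for each
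closed process, and one sign $\sigma$. Initially $\sigma=1$ with probability
$3/4$. The additional rules are as follows.
\begin{itemize}
\item The first process to close chooses its watched coordinate uniformly.
\item The second process to close chooses the unique coordinate for which
  the entry $P_{i_1i_2}(k_1,k_2)$ is nonzero, and multiplies $\sigma$ by this
  entry. Both indices are then discarded.
\item When $p$ is already closed, $b_p$ negates $\sigma$ if $\kappa_p=k_p$.
\end{itemize}
A state is final if both processes are closed and $\sigma=1$. There are
$2(d^4+2d^6+d^4)\le5d^6$ states.

Fix a state and one letter of each process. If neither letter closes a
process, they update separate components and multiply $\sigma$ by factors
which depend only on those components. Hence they commute.

Suppose that exactly one letter closes a process. This letter reads only
the following information about the other process: its status and, if it
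is closed, its index and watched coordinate. The other letter changes none
of these, and its own effect is not altered by the closing. Again the
letters commute.

If both letters close their processes, then in either order $(k_1,k_2)$ is
uniform among the $d$ nonzero entries of $P_{i_1i_2}$, and $\sigma$ is
multiplied by the chosen entry. So the automaton is commuting.

Finally, when both processes are closed, $\sigma$ is the initial sign times
$P_{i_1i_2}(k_1,k_2)\,g^1_{k_1}g^2_{k_2}$. Its expectation is
$\ip{g^1}{P_{i_1i_2}g^2}/(2d)$, which gives~\eqref{eq:fd}.
\end{proof}

\subsection{Two Estimates}

Norms are Euclidean. Expectations over $i,j\in\F$ and over
$g,h\in\{\pm1\}^V$ are uniform. The first estimate is a standard consequence
of the Level-1 inequality~\cite{OD}; we include the proof.

\begin{lemma}[Few States]\label{lem:level}
Let $A_1,\dots,A_m:\{\pm1\}^V\to[0,1]$ satisfy $\sum_sA_s=1$, and put
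$x_s=\E_g[A_s(g)\,g]$. Then $\sum_s\|x_s\|\le\sqrt{2\ln m}$.
\end{lemma}
\begin{proof}
Let $p_s=\E_g[A_s(g)]$. If $p_s=0$, then $x_s=0$. Otherwise put
$\theta=x_s/p_s$. Jensen's inequality for the density $A_s/p_s$ gives
\[
 e^{\|\theta\|^2}\le\frac1{p_s}\E_g\big[A_s(g)e^{\ip{\theta}{g}}\big]
 \le\frac1{p_s}\prod_{k\in V}\cosh\theta_k\le\frac1{p_s}e^{\|\theta\|^2/2}.
\]
Hence $\|x_s\|\le p_s\sqrt{2\ln(1/p_s)}$. Sum over $s$, and use the concavity of
the square root and the entropy bound $\sum_sp_s\ln(1/p_s)\le\ln m$.
\end{proof}

The second estimate says that vectors chosen separately, from $i$ and from
$j$, cannot be well aligned by $P_{ij}$.

\begin{lemma}[Separate Choices]\label{lem:align}
If $u_i,v_j\in\R^V$, for $i,j\in\F$, have norm at most $1$, then
$\E_{i,j}\,|\ip{u_i}{P_{ij}v_j}|\le\sqrt{2/d}$.
\end{lemma}
\begin{proof}
Put $\alpha_i(z)=\ip{u_i}{P_zu_i}$ and $\beta_j(z)=\ip{v_j}{P_zv_j}$.
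By~\eqref{eq:pauli}, the $P_z$ form an orthogonal basis of the space of
matrices. Thus $v_jv_j^{\top}=\frac1d\sum_z\beta_j(z)P_z$, and Parseval's identity
gives $\sum_z\beta_j(z)^2\le d$. Likewise $\sum_z\alpha_i(z)^2\le d$. Conjugating
this expansion by $P_{ij}$, we obtain
\[
 \ip{u_i}{P_{ij}v_j}^2=\frac1d\sum_{z\in\F}(-1)^{[ij,z]}\alpha_i(z)\beta_j(z).
\]
The term $z=0$ contributes at most $1/d$.

For $z\ne0$, consider the $d^2\times d^2$ matrix $H_z(i,j)=(-1)^{[ij,z]}$. If
$i\ne i'$, the linear form $j\mapsto[(i+i')j,z]$ is nonzero. The rows of $H_z$
are therefore orthogonal, and its operator norm is $d$. By Cauchy--Schwarz,
the terms $z\ne0$ contribute to the average over $i,j$ at most
\[
 \frac1{d^4}\sum_z\Big(\sum_i\alpha_i(z)^2\Big)^{1/2}
 \Big(\sum_j\beta_j(z)^2\Big)^{1/2}\le\frac{d^3}{d^4}=\frac1d.
\]
So $\E_{i,j}\ip{u_i}{P_{ij}v_j}^2\le2/d$, and the claim follows by
Cauchy--Schwarz.
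\end{proof}

\subsection{The Lower Bound}

\begin{theorem}[Exponential Cost]\label{th:lower}
Let $\B$ be a PAA such that $|f_\B(w)-f_d(w)|\le1/(8\sqrt d)$ for all $w$.
Then $\B$ has size at least $e^{\sqrt d/12}$. In particular, for infinitely
many $n$, some commuting PA with $n$ states has no equivalent PAA of size
$2^{o(n^{1/12})}$.
\end{theorem}
\begin{proof}
Let $m$ be the size of $\B$. Choose a word $w^1_{i,g}$ of process $1$ which
produces $(i,g)$, and a word $w^2_{j,h}$ of process $2$ which produces $(j,h)$.
We bound in two ways the quantity
\[
 C=\E_{i,j,g,h}\Big[\big(2f_\B(w^1_{i,g}w^2_{j,h})-1\big)\,\ip{g}{P_{ij}h}\Big].
\]
For fixed $i,j$ we have $\E_{g,h}\ip{g}{P_{ij}h}^2=d$, and hence
$\E_{g,h}|\ip{g}{P_{ij}h}|\le\sqrt d$. By~\eqref{eq:fd} and the hypothesis,
\[
 C\ge\frac12-\frac{2}{8\sqrt d}\,\sqrt d=\frac14 .
\]

The quantity $C$ is affine in the initial distribution of $\B$. For the upper
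bound, we may therefore assume a single global initial state. The two
processes then evolve independently. Let $A_{i,s}(g)$ be the probability that
process $1$ ends in $s$, and $B_{j,t}(h)$ the probability that process $2$ ends
in $t$. Put $\varphi(s,t)=1$ if $(s,t)$ is final, and $\varphi(s,t)=-1$
otherwise. Then
\[
 2f_\B(w^1_{i,g}w^2_{j,h})-1=\sum_{s,t}\varphi(s,t)A_{i,s}(g)B_{j,t}(h).
\]
With $x_{i,s}=\E_g[A_{i,s}(g)\,g]$ and $y_{j,t}=\E_h[B_{j,t}(h)\,h]$, this yields
\[
 C\le\E_{i,j}\sum_{s,t}|\ip{x_{i,s}}{P_{ij}\,y_{j,t}}|.
\]

Let $R=\sqrt{2\ln m}$. By Lemma~\ref{lem:level}, the sums $\sum_s\|x_{i,s}\|$
and $\sum_t\|y_{j,t}\|$ are at most $R$. For each $i$, let $u_i$ be a random
vector which equals $x_{i,s}/\|x_{i,s}\|$ with probability $\|x_{i,s}\|/R$, for
each nonzero $x_{i,s}$, and is zero otherwise. Choose the vectors $v_j$ in the
same way from the $y_{j,t}$, independently of the $u_i$. Applying
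Lemma~\ref{lem:align} to each outcome gives
\[
 C\le R^2\;\E_{u,v}\,\E_{i,j}|\ip{u_i}{P_{ij}v_j}|\le 2\ln m\,\sqrt{2/d}.
\]
Comparing the two bounds, $\ln m\ge\sqrt d/(8\sqrt2)\ge\sqrt d/12$. The last
assertion follows from Lemma~\ref{lem:small}.
\end{proof}

\begin{remark}\label{rem:scale}
The function $f_d/d$ has a PAA of size $O(d^4)$. Each process keeps its index,
chooses a watched coordinate uniformly, and tracks the sign of that
coordinate. Process $1$ also draws the biased initial sign. A global state is
final if both processes are closed, the entry $P_{i_1i_2}(k_1,k_2)$ is nonzero,
and the product of this entry with the three signs is $1$. A final
\emph{weight} $d$ would recover $f_d$. The cost in Th.~\ref{th:lower} thus comes
from preserving the probabilities themselves. It is not a lower bound for
weighted automata or for cut-point languages.
\end{remark}

\section{Results and Discussion}

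For finite-state probabilistic acceptors, commutation and locality have the
same expressive power on every architecture (Cor.~\ref{cor:zielonka}), but
differ exponentially in succinctness (Th.~\ref{th:lower}). We finish by
showing that, on our examples, quantum processes avoid this cost.

\subsection{Quantum Processes}

In a \emph{quantum asynchronous automaton}, each process has a
finite-dimensional Hilbert space. A letter applies a quantum channel to the
spaces of its processes, and acceptance is decided by a final measurement of
the global state.

\begin{proposition}\label{prop:quantum}
The function $f_d$ is the behavior of a quantum asynchronous automaton with
local dimension $O(d^4)$ and an unentangled initial state.
\end{proposition}
\begin{proof}
Each process stores its status, index and pointer classically, using
$d^2+d^3$ values. It also has a register with orthonormal basis $V\cup\{\bot\}$,
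which represents its current vector $g$ by
\[
 \psi_g=\frac1{\sqrt2}\Big(\ket{\bot}+\frac1{\sqrt d}\sum_{k\in V}g_k\ket{k}\Big).
\]
Initially $g=(1,\dots,1)$, and negating a coordinate is a unitary operation.

The final measurement first reads the classical data, and rejects unless
both processes are closed. For indices $i,j$, it then accepts with the effect
$(I+W+W^\dagger)/2$, where
\[
 W=\sum_{k,l\in V}P_{ij}(k,l)\,\ket{k,\bot}\bra{\bot,l}.
\]
The operator $W$ is a partial isometry between orthogonal subspaces. Hence
$\|W+W^\dagger\|=1$, and this is a valid effect. The expectation of $W$ in the
state $\psi_g\otimes\psi_h$ is $\ip{g}{P_{ij}h}/(4d)$, so the acceptance
probability is~\eqref{eq:fd}.
\end{proof}

\subsection{Conclusion}

The acyclicity hypothesis of Jesi, Pighizzini and Sabadini can be removed,
and the resulting construction cannot be made polynomial. Two questions are
not settled here. The first is the exact cost of distribution, which lies
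between $2^{\Omega(n^{1/12})}$ and $2^{O(n\log n)}$. The second is whether
Th.~\ref{th:infinite} extends from termination to arbitrary Muller conditions
with trace-invariant acceptance probabilities. Our proof uses the
monotonicity~\eqref{eq:sub}, which is not available in that setting.

\begin{thebibliography}{99}
\bibitem{Abbes} S.~Abbes. Introduction to probabilistic concurrent systems.
\emph{Fundamenta Informaticae} 187, 2022.

\bibitem{AK} A.~V. Anisimov and D.~E. Knuth. Inhomogeneous sorting.
\emph{International Journal of Computer and Information Sciences} 8, 1979.

\bibitem{BJKS} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar and D.~Sivakumar.
Information theory methods in communication complexity. In \emph{Proc.\ CCC},
2002.

\bibitem{BCWW} H.~Buhrman, R.~Cleve, J.~Watrous and R.~de~Wolf. Quantum
fingerprinting. \emph{Physical Review Letters} 87, 2001.

\bibitem{DM} V.~Diekert and A.~Muscholl. Deterministic asynchronous automata
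for infinite traces. \emph{Acta Informatica} 31, 1994.

\bibitem{Book} V.~Diekert and G.~Rozenberg, editors. \emph{The Book of Traces}.
World Scientific, 1995.

\bibitem{ES} M.~Earnshaw and P.~Soboci\'nski. String diagrammatic trace theory.
arXiv:2306.16341, 2023.

\bibitem{EM} W.~Ebinger and A.~Muscholl. Logical definability on infinite
traces. \emph{Theoretical Computer Science} 154, 1996.

\bibitem{GKKRW} D.~Gavinsky, J.~Kempe, I.~Kerenidis, R.~Raz and R.~de~Wolf.
Exponential separations for one-way quantum communication complexity, with
applications to cryptography. In \emph{Proc.\ STOC}, 2007.

\bibitem{GGMW} B.~Genest, H.~Gimbert, A.~Muscholl and I.~Walukiewicz. Optimal
Zielonka-type construction of deterministic asynchronous automata. In
\emph{Proc.\ ICALP}, 2010.

\bibitem{JPS} S.~Jesi, G.~Pighizzini and N.~Sabadini. Probabilistic
asynchronous automata. \emph{Mathematical Systems Theory} 29, 1996.

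\bibitem{Kuske} D.~Kuske. Weighted asynchronous cellular automata.
\emph{Theoretical Computer Science} 374, 2007.

\bibitem{Och} E.~Ochma\'nski. Regular behaviour of concurrent systems.
\emph{Bulletin of the EATCS} 27, 1985.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge
University Press, 2014.

\bibitem{Paz} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic
Press, 1971.

\bibitem{Rabin} M.~O. Rabin. Probabilistic automata. \emph{Information and
Control} 6, 1963.

\bibitem{Zielonka} W.~Zielonka. Notes on finite asynchronous automata.
\emph{RAIRO Informatique th\'eorique et applications} 21, 1987.
\end{thebibliography}

\end{document}
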